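# An optimally convergent hierarchical force field for spin dynamics in disordered itinerant magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a message-passing force field for classical spins coupled to itinerant electrons, with weights given in closed form by the electronic Hamiltonian. Its first $K$ layers sum to a $K$-spin Hamiltonian that approximates the energy per spin and every local torque with error $\kappa^K$, up to a prefactor at most linear in $K$. For exchange field $\Delta$ and temperature $T>0$, the rate is $\kappa=\Delta/(\pi T+\sqrt{\pi^2T^2+\Delta^2})$ for every spin configuration. If the spectrum stays a distance $g$ from the chemical potential, then $\kappa\le\Delta/(\Delta+g)$, also at $T=0$. The bounds hold at any coupling and do not depend on system size, disorder or electronic bandwidth. We prove that no expansion in $K$-spin interactions has a better worst-case rate. For the amorphous $s$-$d$ model, the force field has linear cost and reproduces the law of entire stochastic Landau-Lifshitz-Gilbert trajectories to any prescribed accuracy. By contrast, we show that the recently proposed magnetic HIP-NN has a nonzero error on this model at every depth, width and cutoff. All results are analytical.

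## I. Introduction

Machine-learning force fields replace repeated electronic-structure calculations by a sum of local energies [1]. The Hierarchically Interacting Particle Neural Network (HIP-NN) arranges this sum so that successive layers supply successive corrections, in analogy with a many-body expansion [2]. Learned force fields are also useful for itinerant magnets, where each step of the Landau-Lifshitz-Gilbert (LLG) dynamics otherwise requires a new electronic solution [3].

Ghosh, Fan, Zhang, Barros and Chern recently introduced a magnetic HIP-NN (mHIP-NN), whose messages are modulated by the bond variables $\mathbf S_i\cdot\mathbf S_j$ [4]. For a strongly coupled amorphous $s$-$d$ model they report torques with $R^2\approx0.98$ and accurate quench dynamics. Other recent architectures use edge and plaquette features [5] or equivariant spin tensors [6]. In all these works the accuracy is established by numerical tests. This leaves open whether the error can be driven to zero, and how many spins an interaction must involve to reach a given accuracy.

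Analytical expansions give partial answers. The series in the exchange field $\Delta$, which begins with the Ruderman-Kittel-Kasuya-Yosida (RKKY) interaction [7], is guaranteed to converge only for $\Delta<\pi T$. Expansions in the hopping require a narrow band. Spin-cluster expansions and expansions about a disordered medium [8] are used at intermediate coupling, but we know of no general error bound for them. Polynomial expansions in the electronic Hamiltonian [9] do converge at any coupling. Thomas, Chen and Ortner used this approach to prove exponential convergence in the body order, at positive temperature or with a gap [10]. Theirs is the closest rigorous result. Its rate comes from polynomial approximation on the whole spectrum, so in a metal of bandwidth $W$ the order needed for accuracy $\varepsilon$ scales as $(W/T)\ln(1/\varepsilon)$.

In this work we remove the bandwidth from the dependence on the spins and determine the best possible rate. The required order becomes $(\Delta/\pi T)\ln(1/\varepsilon)$ for $T\ll\Delta$, however large $W$ is. The expansion takes the form of a hierarchical network that needs no training. We then apply it to the model of Ref. [4], where it attains any prescribed torque accuracy and mHIP-NN provably cannot.

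Several ingredients are borrowed. Kennedy and Lieb squared the Hamiltonian to exploit the fixed modulus of a classical field [11]. Preconditioned Chebyshev expansions of fermion determinants appear in lattice QCD [12], and optimized reference media accelerate series for composites [13]. Matrix recursions have been interpreted as network layers before [14]. Our contributions are the bandwidth-independent error bounds, the matching lower bounds, and their consequences for magnetic force fields.

## II. Resummed hierarchical force field

Consider a finite tight-binding system in which $N$ of the orbitals carry classical unit spins $\mathbf S_i$. Any number of nonmagnetic host orbitals is allowed. Measured from the chemical potential $\mu$, the one-electron Hamiltonian is

$$
A=h-B,\qquad B=\sum_{i=1}^N\Delta_i\,|i\rangle\langle i|\otimes\mathbf S_i\cdot\boldsymbol\sigma, \tag{1}
$$

where $0\le\Delta_i\le\Delta$ and $h$ is any real symmetric, spin-independent matrix. The spins move in the potential $\Omega=-T\,\mathrm{Tr}\ln(1+e^{-A/T})$, understood as a limit at $T=0$. The torques are $\boldsymbol\tau_i=-\mathbf S_i\times\partial\Omega/\partial\mathbf S_i$.

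We say that a configuration has *gap $g$* if $A$ has no eigenvalue in $(-g,g)$. Every configuration has gap $g=0$.

Let $\nu$ be the measure with weight $T$ at each Matsubara frequency $\omega=(2n+1)\pi T$, $n\ge0$. At $T=0$, let $d\nu=d\omega/2\pi$ on $\omega>0$. The product formula for $\cosh$, or the identity $\pi|x|=\int_0^\infty\ln(1+x^2/\omega^2)\,d\omega$ at $T=0$, gives

$$
\Omega=\tfrac12\mathrm{Tr}\,h-T\ln2\;\mathrm{Tr}\,1-\int d\nu\;\mathrm{Tr}\ln(1+A^2/\omega^2). \tag{2}
$$

Because the spins have unit length, $B^2$ does not depend on their directions. We absorb it into a reference operator by writing $A^2+\omega^2=D-\{h,B\}$, with

$$
D=h^2+B^2+\omega^2,\qquad Y=D^{-1/2}\{h,B\}D^{-1/2}. \tag{3}
$$

The operator $D$ is independent of the spins and $Y$ is linear in them. With a spin-independent constant $\Omega_0$,

$$
\Omega=\Omega_0-\int d\nu\;\mathrm{Tr}\ln(1-Y). \tag{4}
$$

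Fix a parameter $g\ge0$ and define

$$
s=\sqrt{\omega^2+\Delta^2},\qquad p=\max(s,\Delta+g),\qquad a_\omega=\frac{2\Delta p}{s^2+p^2}<1 . \tag{5}
$$

**Lemma 1.** *The spectrum of $Y$ is symmetric about zero. If the configuration has gap $g$, then $\|Y\|\le a_\omega$.*

*Proof.* Time reversal commutes with $h$ and $D$ and sends $B$ to $-B$. This gives the symmetry, so it suffices to bound $Y$ from above.

For a unit vector $\psi$, put $x=\|h\psi\|$, $y=\|B\psi\|\le\Delta$ and $Q=\langle\psi|\{h,B\}|\psi\rangle$. We must bound $Q/(x^2+y^2+\omega^2)$, and may assume $Q>0$. The Schwarz inequality and the gap give

$$
Q\le2xy,\qquad Q=x^2+y^2-\|A\psi\|^2\le x^2+y^2-g^2 .
$$

Multiply $x$ and $y$ by $\Delta/y\ge1$, and $Q$ by the square of this factor. Both inequalities survive and the ratio does not decrease. We may therefore take $y=\Delta$, and then

$$
\frac{Q}{x^2+s^2}\le\min\left\{\frac{2\Delta x}{x^2+s^2},\;1-\frac{g^2+\omega^2}{x^2+s^2}\right\}.
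$$

The first entry peaks at $x=s$, so it is at most $a_\omega$ if $p=s$ or $x\ge p$. Otherwise $x<p=\Delta+g$. The second entry is increasing in $x$ and equals $a_\omega$ at $x=\Delta+g$. ∎

### A. Propagation of spin-matrix features

The host orbitals can be eliminated exactly. For magnetic sites $i$ and $j$, define the real $2\times2$ kernel

$$
v_{ij}=\begin{pmatrix}(hD^{-1})_{ij}&(hD^{-1}h)_{ij}\\ (D^{-1})_{ij}&(D^{-1}h)_{ij}\end{pmatrix}. \tag{6}
$$

It is computed once for each atomic configuration and frequency. Let $M$ be the $4N\times4N$ matrix with blocks $M_{ij}=\Delta_i\,v_{ij}\otimes\mathbf S_i\cdot\boldsymbol\sigma$.

Let $P$ embed the magnetic orbitals in the full space, and put $R=(P,\,hP)$ and $B_m=P^{T}BP$. Then

$$
\{h,B\}=R\,\mathcal B R^T,\qquad M=\mathcal B R^TD^{-1}R,\qquad \mathcal B=\begin{pmatrix}0&B_m\\B_m&0\end{pmatrix}.
$$

Cyclic permutation of the factors shows that $M$ and $Y$ have the same nonzero eigenvalues, with the same multiplicities.

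The features of the network are $4\times4$ matrices attached to pairs of sites, with one channel for each frequency. Starting from $z^{(0)}_{ij}=\delta_{ij}1$ and $z^{(1)}_{ij}=M_{ij}/a_\omega$, they propagate according to

$$
z^{(k+1)}_{ij}=\frac{2\Delta_i}{a_\omega}\sum_{m}\bigl(v_{im}\otimes\mathbf S_i\cdot\boldsymbol\sigma\bigr)\,z^{(k)}_{mj}-z^{(k-1)}_{ij}. \tag{7}
$$

Thus $z^{(k)}=\mathsf T_k(M/a_\omega)$, where $\mathsf T_k$ is the Chebyshev polynomial.

As in mHIP-NN, each message is a geometric kernel times a spin factor. Here the spin factor is a matrix, and the second index records where the message started, so the network can sum over closed electron paths. A global spin rotation conjugates all features by the same $SU(2)$ matrix, and spin reversal multiplies $z^{(k)}$ by $(-1)^k$. Traces of even layers are invariant under both operations.

### B. Hierarchy of energies and error bounds

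Define $\kappa_\omega\in(0,1)$ by $\kappa_\omega+\kappa_\omega^{-1}=2/a_\omega$. For $|x|\le1$, the generating function of the Chebyshev polynomials gives

$$
-\ln(1-a_\omega x)=\ln(1+\kappa_\omega^2)+\sum_{k\ge1}\frac{2\kappa_\omega^k}{k}\,\mathsf T_k(x). \tag{8}
$$

By Lemma 1 the odd terms drop out of the trace. For even $K\ge2$ we therefore define the force field

$$
\Omega_K=\Omega_{\rm ref}+\sum_{i=1}^N\sum_{n=1}^{K/2}E_i^{(n)},\qquad
E_i^{(n)}=\frac1n\int d\nu\;\kappa_\omega^{2n}\,\mathrm{tr}\,z_{ii}^{(2n)}, \tag{9}
$$

where $\Omega_{\rm ref}=\Omega_0+4N\int d\nu\ln(1+\kappa_\omega^2)$. It is a polynomial of degree at most $K$ in the spins. Its torques $\boldsymbol\tau_i^K$ follow by differentiation.

The first level is a Heisenberg model $\sum_{ij}J_{ij}\,\mathbf S_i\cdot\mathbf S_j$, with $J_{ij}=\Delta_i\Delta_j\int d\nu\,(1+\kappa_\omega^2)^2\,\mathrm{tr}(v_{ij}v_{ji})$. At weak coupling and $i\neq j$, this reduces to the RKKY expression $2\Delta_i\Delta_j\int d\nu\,\mathrm{Re}\bigl[(i\omega-h)^{-1}_{ij}\bigr]^2$. Equation (9) is thus a resummation of the RKKY series.

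The function $\kappa_\omega$ decreases with $\omega$, so convergence is governed by $\kappa\equiv\kappa_{\omega=\pi T}$. In particular,

$$
\kappa=\frac{\Delta}{\pi T+\sqrt{\pi^2T^2+\Delta^2}}\quad(g=0),\qquad\qquad\kappa=\frac{\Delta}{\Delta+g}\quad(T=0). \tag{10}
$$

In general $\kappa$ is at most the smaller of these two values, and $\kappa<1$ whenever $T+g>0$.

**Theorem 1.** *For every $h$ and every spin configuration with gap $g\ge0$,*

$$
\frac{|\Omega-\Omega_K|}{N}\le e_K\equiv\frac{2\Delta}{\pi}\min\left\{\frac1{K+1},\;\frac{4\kappa^K}{3(K+2)(1-\kappa^2)}\right\}. \tag{11}
$$

*If $T+g>0$, then at every site*

$$
|\boldsymbol\tau_i-\boldsymbol\tau_i^K|\le\delta_K\equiv\frac{8(\Delta+g)}{3\pi}\,\frac{(K+2)\,\kappa^K}{(1-\kappa^2)^2}. \tag{12}
$$

At $T=g=0$ only the first entry in Eq. (11) is used. The energy then still converges uniformly, with neither a gap nor thermal smearing.

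*Proof.* We first bound the moments $m_k=\int d\nu\,\kappa_\omega^k$ for $k\ge2$. Since $s^2+p^2\ge2sp$, we have $\kappa_\omega\le(s-\omega)/\Delta$. This bound is a positive convex function of $\omega$, and so are its powers. The Matsubara sum is a midpoint rule, which underestimates the integral of a convex function. Substituting $\omega=\Delta\sinh u$ gives

$$
m_k\le\frac{\Delta}{2\pi}\int_0^\infty e^{-ku}\cosh u\,du=\frac{\Delta\,k}{2\pi(k^2-1)},\qquad
m_k\le\kappa^{k-2}m_2\le\frac{\Delta\,\kappa^{k-2}}{3\pi}. \tag{13}
$$

Let $\sum'$ run over even $k\ge K+2$, and put $r_\omega(x)=\sum'2\kappa_\omega^k\mathsf T_k(x)/k$. Equations (4), (8) and (9) give

$$
\Omega-\Omega_K=\int d\nu\;\mathrm{Tr}\,r_\omega(M/a_\omega).
$$

The $4N$ eigenvalues of $M/a_\omega$ lie in $[-1,1]$, where $|\mathsf T_k|\le1$. Hence $|\Omega-\Omega_K|\le8N\sum'm_k/k$. The first estimate in Eq. (13), with $\sum'(k^2-1)^{-1}=1/[2(K+1)]$, gives the first entry of Eq. (11). The second estimate gives the second entry.

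For the torque, we may replace $M$ by the Hermitian matrix $Y$, which changes the trace only by a spin-independent constant. Rotate $\mathbf S_i$ at unit speed and denote the derivative by a dot. Then $\dot B$ has rank at most two and $\|\dot B\psi\|\le\|B\psi\|$ for all $\psi$. It follows that

$$
\|\dot BD^{-1/2}\|^2\le\max_{0\le y\le\Delta}\frac{y^2}{y^2+\omega^2}=\frac{\Delta^2}{s^2}.
$$

Also $\|D^{-1/2}h\|\le1$, so $\dot Y$ has trace norm at most $4\Delta/s$. Using $|\mathsf T_k'|\le k^2$ on $[-1,1]$, we find

$$
\bigl|\mathrm{Tr}\bigl[r_\omega'(Y/a_\omega)\,\dot Y/a_\omega\bigr]\bigr|
\le\frac{8\Delta}{s\,a_\omega}{\sum}'k\,\kappa_\omega^k
\le\frac{8(\Delta+g)}{\Delta}{\sum}'k\,\kappa_\omega^k. \tag{14}
$$

The last step uses $\Delta/(sa_\omega)=(s^2+p^2)/(2sp)\le p/s\le(\Delta+g)/\Delta$.

For $T+g>0$, the derivatives of the integrands of $\Omega$ and $\Omega_K$ are bounded and $O(\omega^{-2})$ near the given configuration, so we may differentiate under the integral. Integrating Eq. (14) with Eq. (13), and using $\sum'k\kappa^{k-2}\le(K+2)\kappa^K/(1-\kappa^2)^2$, proves Eq. (12). ∎

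### C. Optimality of the rate

A better choice of weights or basis functions cannot improve $\kappa$. Call a function a *$K$-spin Hamiltonian* if it is a sum of arbitrary terms, each depending on at most $K$ spins.

**Theorem 2.** *Fix $\Delta>0$ and $T,g\ge0$. There are systems of the form (1), with gap $g$ in every configuration, for which the following hold. The constant $c>0$ depends only on $\Delta$, $T$ and $g$.*

*(a) For a dimer, every polynomial of degree at most $K$ in the spins has maximal energy error at least $c\,\kappa^K/K^2$. At $T=g=0$ the error is at least $\Delta/(4\pi K)$.*

*(b) If $T+g>0$, $K$ is large and $N=8K^2$, every $K$-spin Hamiltonian has maximal energy error per spin at least $c\,\kappa^K/K^4$.*

*Proof.* Let all $N$ orbitals be magnetic with $\Delta_i=\Delta$. Let $\Pi$ project on the uniform vector $u$, and take $h=w(2\Pi-1)$, where $w$ is the value of $p$ at $\omega=\pi T$. This is a complete graph with uniform hopping.

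Since $h^2=w^2$, every configuration has gap $w-\Delta\ge g$. Moreover $D=w^2+s^2$ is a scalar, and

$$
\{h,B\}=2w\,[\Pi B\Pi-(1-\Pi)B(1-\Pi)].
$$

Put $\tilde a_\omega=2\Delta w/(w^2+s^2)$. For $N=2$, the eigenvalues of $Y$ are $\pm\tilde a_\omega m$, each twice, with $m=|\mathbf S_1+\mathbf S_2|/2$.

For any $N$ and collinear spins of mean $m$, the same four eigenvalues occur, and the others are $\pm\tilde a_\omega$, each $N-2$ times. Indeed, in each spin sector the plane spanned by $u$ and $Bu$ is invariant, and $B$ is traceless on it. The case $|m|=1$ is immediate.

In both situations, Eq. (4) and the identity (8) give, up to constants,

$$
\Omega=-2\int d\nu\,\ln(1-\tilde a_\omega^2m^2)=\sum_{k\ge2,\ \rm even}c_k\,\mathsf T_k(m),\qquad
c_k=\frac8k\int d\nu\;\lambda_\omega^k . \tag{15}
$$

Here $\lambda_\omega\in(0,1)$ solves $\lambda_\omega+\lambda_\omega^{-1}=2/\tilde a_\omega$. It decreases with $\omega$ and equals $\kappa$ at $\omega=\pi T$. Thus $c_k=O(\kappa^k)$, and $c_k\ge8T\kappa^k/k$ when $T>0$.

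At $T=0$ we have $\lambda_\omega+\lambda_\omega^{-1}=\kappa+\kappa^{-1}+\omega^2/(\Delta w)$. The inequality $\cosh(x+y)\ge\cosh x+y^2/2$ for $x,y\ge0$ gives $\lambda_\omega\ge\kappa\,e^{-\omega/\sqrt{\Delta w}}$. Hence $c_k\ge4\Delta\kappa^k/(\pi k^2)$.

(a) Restrict to $\mathbf S_{1,2}=(\cos\phi,\pm\sin\phi,0)$. The energy becomes $\sum c_k\cos k\phi$ plus a constant, and the approximant becomes a trigonometric polynomial of degree at most $K$. Their difference has the Fourier coefficient $c_{K+2}$, so its maximum $e$ is at least $c_{K+2}/2$.

For $T=g=0$, use the de la Vallée Poussin mean $V$ [15]. It has norm at most 3 and Fourier multipliers in $[0,1]$, equal to one for $k\le K$ and zero for $k\ge2K$. Applying $1-V$ to the difference and evaluating at $\phi=0$ gives $4e\ge\sum_{k\ge2K}c_k\ge\Delta/(\pi K)$.

(b) We use the symmetrization method from the theory of Boolean functions [16]. On collinear states, a $K$-spin Hamiltonian is a multilinear polynomial of degree at most $K$ in the signs of the spins. Averaging over permutations of the sites does not increase its maximal error $e$. It produces a polynomial $q(m)$ of degree at most $K$, where $m$ lies on a grid of spacing $2/N$ in $[-1,1]$.

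Let $f$ be the series (15), including its constant, truncated at degree $2K$. On the grid, $|f-q|\le e+O(\kappa^{2K})$. Markov's inequality states that $\|F'\|\le n^2\|F\|$ on $[-1,1]$ for polynomials $F$ of degree $n$ [15]. Every point is within $1/N=1/[2(2K)^2]$ of the grid, so $\|f-q\|\le2e+O(\kappa^{2K})$ on the whole interval.

The Chebyshev coefficient of $f-q$ at order $K+2$ is $c_{K+2}$, and it is at most $2\|f-q\|$. Therefore $e\ge c_{K+2}/4-O(\kappa^{2K})$. Dividing by $N$ completes the proof. ∎

For $T+g>0$, Theorems 1 and 2 determine the smallest number of spins per interaction that guarantees an energy error $\varepsilon$ per spin for all $h$:

$$
K(\varepsilon)=[1+o(1)]\,\frac{\ln(1/\varepsilon)}{\ln(1/\kappa)},\qquad\varepsilon\to0 . \tag{16}
$$

Without a gap, $\ln(1/\kappa)=\operatorname{arsinh}(\pi T/\Delta)$.

## III. Application to amorphous itinerant magnets

### A. The amorphous $s$-$d$ model

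In the model of Ref. [4], every site is magnetic and $\Delta_i=\Delta=J/2$, with $\hbar=1$. The positions obey $r_{ij}>r_{\min}$, and the hopping is $t_{ij}=t_0e^{-r_{ij}/l}$. The bandwidth grows with the density $\rho$. In the bulk, the mean row sum of the hopping matrix is about $8\pi\rho l^3t_0$, or $20t_0$ at the density used there, whereas $\Delta=3t_0$. Only $\Delta$ enters Theorem 1.

The simulations of Ref. [4] are performed at half filling, so we extend the bounds to a fixed electron number $0<N_e<2N$. Take $T>0$ and $g=0$, for which Theorem 1 is uniform in $\mu$. The exact free energy is the maximum of $\varphi(\mu)=\Omega+\mu N_e$. Replacing $\Omega$ by $\Omega_K$ changes this maximum by at most $Ne_K$.

If $\mu'$ is a maximizer of the approximation, then $\max\varphi-\varphi(\mu')\le2Ne_K$. Since $-N/2T\le\varphi''\le0$, it follows that $|\varphi'(\mu')|\le N\sqrt{2e_K/T}$. The exact density matrices at $\mu'$ and at the true chemical potential differ by a semidefinite matrix, whose trace norm is $|\varphi'(\mu')|$. Each torque changes by at most $\Delta$ times the modulus of the trace of the corresponding site block. Hence

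$$
\frac1N\sum_i|\boldsymbol\tau_i-\boldsymbol\tau_i^K|\le\delta_K+\Delta\sqrt{2e_K/T}\qquad\text{at fixed filling}. \tag{17}
$$

### B. Construction of a linear-scaling network

Equation (9) has infinitely many channels and no spatial cutoff. Both can be made finite at polylogarithmic cost.

**Theorem 3.** *Fix $\Delta$, $t_0$, $l$, $r_{\min}$, $\mu$, and $T,g$ with $T+g>0$. For small $\varepsilon$ there is a network of the form (7), (9) with $O(\ln\varepsilon^{-1})$ layers, $O(\ln^2\varepsilon^{-1})$ channels and a finite cutoff. Its error is at most $\varepsilon$ in every torque of every configuration with gap $g$. Building the kernels and evaluating all torques takes $N\,\mathrm{polylog}(1/\varepsilon)$ arithmetic operations.*

*Proof.* Constants below depend only on the fixed parameters. The minimum distance bounds the row sums of $h$, so $\|A\|\le C$.

*Frequencies.* A component of the exact torque is $\int d\nu\,F(\omega)$, with $F=2\,\mathrm{Tr}[A(A^2+\omega^2)^{-1}\dot B]$. This function is analytic for $\mathrm{Re}\,\omega>0$, where $|F|\le4\Delta/\mathrm{Re}\,\omega$. For real $\omega$ it also satisfies $|F|\le C/\omega^2$, and $|F|\le4\Delta/g$ if $g>0$.

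We may therefore discard $\omega>1/\varepsilon$, and at $T=0$ also $\omega<\varepsilon$, with error $O(\varepsilon)$. Split the remaining range into $O(\ln\varepsilon^{-1})$ intervals $[u,2u)$, starting from $u=\pi T$ if $T>0$. Each has $\nu$-mass at most $u$.

On each interval, replace $\nu$ by its $n$-point Gauss rule, or keep it if it has at most $n$ atoms. The rule has positive weights, nodes in the interval and the same mass, and it is exact up to degree $2n-1$. The Bernstein ellipse of parameter 4 around the interval lies in $\mathrm{Re}\,\omega\ge7u/16$. The best polynomial approximation of $F$ of that degree therefore has error $O(16^{-n}/u)$ [15], and the quadrature error is $O(16^{-n})$. So $n=O(\ln\varepsilon^{-1})$ suffices.

*Depth.* By Eq. (14), truncation at order $K$ costs $O(K\kappa^K)$ at each node. The total weight is $O(1/\varepsilon)$, so $K=O(\ln\varepsilon^{-1})$ suffices.

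*Cutoff.* Here $D=h^2+s^2$ with $s\ge\Delta$. The entries of $v$ are thus functions of $h$ that are analytic and bounded in the strip $|\mathrm{Im}\,x|\le\Delta/2$, uniformly in $\omega$. Truncate the hopping at distance $O(\ln\eta^{-1})$, and replace these functions by polynomials of degree $O(\ln\eta^{-1})$. The resulting kernel differs from $v$ by at most $\eta$ in operator norm and has range $R_c=O(\ln^2\eta^{-1})$.

Expand the Chebyshev polynomials in monomials. Each torque is then a sum of traces of products of at most $K$ factors $M/a_\omega$, with one factor replaced by its derivative, which has rank at most four. Since $1/a_\omega=O(1/\varepsilon)$, replacing the kernel one factor at a time changes the torque by at most $(C/\varepsilon)^{K+1}\eta$. So $\ln\eta^{-1}=O(\ln^2\varepsilon^{-1})$ suffices.

Finally, $z_{ij}^{(k)}$ vanishes for $r_{ij}>KR_c$, and a ball of that radius holds polylogarithmically many sites. Reverse-mode differentiation gives all torques at a constant multiple of the cost of the energy. Rescaling $\varepsilon$ by a constant completes the proof. ∎

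### C. Analytical benchmarks

We first compare with mHIP-NN. Its messages have the form

$$
\sum_j\bigl[V(r_{ij})+\tilde V(r_{ij})\,\mathbf S_i\cdot\mathbf S_j\bigr]\,\mathbf z_j , \tag{18}
$$

and all its other operations act on single sites [4]. Distance-based message passing is known to confuse certain geometries [17]. The linear dependence of Eq. (18) on the bond variables leads to a magnetic degeneracy as well.

Place eight identical atoms on a regular octagon of side $0.6\,l$, and let $t_n$ be the hopping between $n$th neighbors. Consider the states with $\mathbf S_{j+2}=-\mathbf S_j$ and angle $\theta$ between $\mathbf S_0$ and $\mathbf S_1$. They interpolate between the collinear state $\uparrow\uparrow\downarrow\downarrow$ at $\theta=0$ and a spiral at $\theta=\pi/2$.

**Theorem 4.** *Every mHIP-NN, of any depth, width, cutoff and weights, assigns the same energy to all these states. At $T=0$, half filling and $J=6t_0$, the exact energies at $\theta=\pi/2$ and $\theta=0$ differ by*

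$$
\delta E=2\left[\sqrt{2(d^2+\Delta^2)+2\sqrt{d^4+\Delta^4}}-\Delta-\sqrt{d^2+\Delta^2}\right]>0, \tag{19}
$$

*where $d=\sqrt2\,(t_1-t_3)$. On this family the network therefore makes an energy error of at least $\delta E/2$ and a torque error of at least $\delta E/2\pi$.*

*Proof.* At every site and for every $\theta$, the sums of $\mathbf S_i\cdot\mathbf S_j$ over the four neighbor shells are $0,-2,0,1$. If the features are uniform, Eq. (18) depends on the spins only through these sums. By induction, all features are uniform and independent of $\theta$, and so is the predicted energy.

For the exact energy, split the electronic states by their parity under translation by four sites. The hopping matrix has norm $2t_1+2t_2+2t_3+t_4\approx2.44\,t_0<\Delta$. Each sector therefore has four negative levels, and these are the occupied ones.

In the periodic sector, $B$ exchanges the span of momenta $0,\pi$ with the span of momenta $\pm\pi/2$, and $B/\Delta$ is unitary. The hopping is a scalar on the second span. A change of basis in that span removes the spins altogether, so this sector does not depend on $\theta$.

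In the antiperiodic sector, the hopping is $-t_4+h'$. Here $h'$ is nearest-neighbor hopping of amplitude $t_1-t_3$ on an antiperiodic ring of four sites, and $h'^2=d^2$. Put $\mathbf u_\pm=\mathbf S_1\pm\mathbf S_0$. The block of $\{h',B\}$ from sites $(1,3)$ to sites $(0,2)$ is

$$
\frac{\Delta d}{\sqrt2}\begin{pmatrix}\mathbf u_+\cdot\boldsymbol\sigma&\mathbf u_-\cdot\boldsymbol\sigma\\ \mathbf u_-\cdot\boldsymbol\sigma&-\mathbf u_+\cdot\boldsymbol\sigma\end{pmatrix}.
$$

Since $\mathbf u_+\perp\mathbf u_-$, the diagonal and off-diagonal parts of this matrix commute, and its eigenvalues are $\pm|\mathbf u_+|\pm|\mathbf u_-|$. Thus $(h'-B)^2$ has the eigenvalues $d^2+\Delta^2\pm2\Delta d\,x_\pm$, with independent signs and each twice, where $x_\pm^2=(1\pm\sin\theta)/2$.

The spectrum of $h'-B$ is symmetric, by time reversal combined with a sublattice sign change. Up to a constant, the energy is therefore $\epsilon(x_+)+\epsilon(x_-)$, with

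$$
\epsilon(x)=-\sqrt{d^2+\Delta^2+2\Delta dx}-\sqrt{d^2+\Delta^2-2\Delta dx}.
$$

Evaluating $\epsilon(1)+\epsilon(0)-2\epsilon(1/\sqrt2)$ gives Eq. (19). It is positive because $\epsilon$ is strictly convex in $x^2$. The torque bound follows because the two states are joined by rotating four spins through $\pi/2$. ∎

At this coupling $\delta E\approx5d^4/8\Delta^3\approx9\times10^{-4}\,t_0$. This is small and does not conflict with the errors reported in Ref. [4]. It does show that mHIP-NN misses a fourth-order hopping contribution that no training can recover. The same octagon has a gap of at least $0.56\,t_0$ at $\mu=0$ for all spins, so Eq. (9) converges geometrically on it. Theorem 4 does not apply to networks with nonlinear edge updates or vector features [5,6].

We next consider the stochastic LLG equation at temperature $T>0$,

$$
\dot{\mathbf S}_i=\gamma\,\mathbf S_i\times(\mathbf H_i+\boldsymbol\eta_i)-\alpha\,\mathbf S_i\times(\mathbf S_i\times\mathbf H_i),\qquad\mathbf H_i=-\partial\Omega/\partial\mathbf S_i . \tag{20}
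$$

The thermal noise generates Brownian motion on each sphere, with diffusion constant $\alpha T$. We compare trajectories by the standard path-space relative entropy [18].

Suppose a force field has root-mean-square torque error at most $\delta$ in every configuration. The two drifts then differ by a tangent vector of squared norm at most $(\gamma^2+\alpha^2)N\delta^2$. For a common initial distribution, Girsanov's formula bounds the relative entropy of the path laws up to time $t$ by $(\gamma^2+\alpha^2)N\delta^2t/4\alpha T$. By Pinsker's inequality, any event concerning the whole trajectory has probabilities that differ by at most

$$
\delta\,\sqrt{\frac{(\gamma^2+\alpha^2)\,Nt}{8\alpha T}} . \tag{21}
$$

With $g=0$, Theorem 3 makes this smaller than $\varepsilon$ using $O(\ln(Nt/\varepsilon))$ layers. This controls the correlation functions studied in Ref. [4], and every other bounded observable, over the entire quench.

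At fixed filling, Eq. (17) gives a geometrically small $\delta$ for $\Omega_K$, since the change of each torque due to the shift in $\mu$ is at most $2\Delta$. For a network built with $g>0$, apply the argument to the processes stopped when the gap is lost, and add the probability of that event under the exact dynamics to Eq. (21).

Equation (12) also gives explicit orders at $J=6t_0$. For configurations with gap $g=\Delta/2$, every torque error is below $10^{-3}t_0$ at $K=32$ and below $10^{-7}t_0$ at $K=56$. For comparison, the mean-squared error of order $10^{-5}$ reported in Ref. [4] corresponds to a typical error of $3\times10^{-3}t_0$. We have not proved that the configurations sampled there have such a gap. With no gap assumed and $T=10^{-3}t_0$, Eq. (12) guarantees $3\times10^{-3}t_0$ only at $K\approx3\times10^4$.

## IV. Conclusion and Outlook

We have shown that the energy of an itinerant magnet with classical spins has a multi-spin expansion that converges at every coupling, filling and bandwidth. Its rate depends only on the exchange field, the temperature and the gap, and no expansion in $K$-spin interactions has a better worst-case rate. As a force field for the amorphous $s$-$d$ model, it has linear cost and guaranteed accuracy for torques and stochastic trajectories. The mHIP-NN architecture cannot reach arbitrary accuracy on the same model.

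These results have definite limits. The weights require a known electronic Hamiltonian, and the expansion is in the spins at fixed atomic positions. Pair features cost more than the site features of mHIP-NN, and we make no claim about running times relative to learned or kernel-polynomial methods. Theorem 2 constrains sums of $K$-spin terms, not general nonlinear networks. At $T=g=0$ we control only the energy, because the exact torque can jump at level crossings.

A natural next step is to keep the propagation rule (7) and learn the kernels $v_{ij}$ from data. Such a model could be trained when no tight-binding description is available. Whenever one exists and the kernel class can represent it, the model would contain a solution with the error bounds proved here.

## References

[1] J. Behler and M. Parrinello, Phys. Rev. Lett. **98**, 146401 (2007).

[2] N. Lubbers, J. S. Smith, and K. Barros, J. Chem. Phys. **148**, 241715 (2018).

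[3] P. Zhang and G.-W. Chern, Phys. Rev. Lett. **127**, 146401 (2021).

[4] S. Ghosh, Y. Fan, S. Zhang, K. Barros, and G.-W. Chern, arXiv:2606.10349.

[5] A. Rayat, Y. Fan, and G.-W. Chern, arXiv:2607.28537.

[6] C. H. Ho *et al.*, arXiv:2604.08143; Y. Gao, W.-H. Luo, L. Zhang, and K. Cao, arXiv:2607.17129; J. Wang *et al.*, arXiv:2608.30338. For spinor messages in molecules, see E.-W. Sheng *et al.*, arXiv:2610.29111.

[7] M. A. Ruderman and C. Kittel, Phys. Rev. **96**, 99 (1954). For the series to all orders, see K. K. Komarov *et al.*, arXiv:1609.05603.

[8] R. Drautz and M. Fähnle, Phys. Rev. B **69**, 104404 (2004); F. Ducastelle and F. Gautier, J. Phys. F **6**, 2039 (1976); B. L. Gyorffy *et al.*, J. Phys. F **15**, 1337 (1985).

[9] Y. Motome and N. Furukawa, J. Phys. Soc. Jpn. **68**, 3853 (1999); K. Barros and Y. Kato, Phys. Rev. B **88**, 235101 (2013).

[10] J. Thomas, H. Chen, and C. Ortner, arXiv:2106.12572.

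[11] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).

[12] J. Sexton and D. Weingarten, arXiv:hep-lat/9411029.

[13] D. J. Eyre and G. W. Milton, Eur. Phys. J. Appl. Phys. **6**, 41 (1999); G. W. Milton, arXiv:2006.11388.

[14] J. Finkelstein *et al.*, J. Chem. Theory Comput. **17**, 2256 (2021); J. Nigam, T. Smidt, and G. Dusson, arXiv:2602.15345.

[15] R. A. DeVore and G. G. Lorentz, *Constructive Approximation* (Springer, 1993).

[16] N. Nisan and M. Szegedy, Comput. Complexity **4**, 301 (1994); H. Ehlich and K. Zeller, Math. Z. **86**, 41 (1964).

[17] S. N. Pozdnyakov and M. Ceriotti, arXiv:2201.07136.

[18] M. A. Katsoulakis and P. Plecháč, J. Chem. Phys. **139**, 074115 (2013).
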